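\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\M}{\mathcal{M}_{\varepsilon}}
\newcommand{\HH}{\mathcal{H}_{\varepsilon}}
\newcommand{\DD}{\mathscr{D}_{\varepsilon}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\bb}{\bm{b}}
\newcommand{\cc}{\bm{c}}
\newcommand{\mm}{\bm{m}}

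\begin{document}

\title[Relaxation for the Landau-Fermi-Dirac equation]{A short proof of non-saturation and relaxation for the Landau-Fermi-Dirac equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso, Bagland, Desvillettes and Lods on the long-time behaviour of the homogeneous Landau-Fermi-Dirac equation with potentials $\g\in(-2,0)$. A pointwise bound is obtained first, from mass, energy and entropy alone. Moments of any order $s>2$ are then propagated uniformly in time, and the relative entropy is shown to decay like $t^{-(s-2)/|\g|}$. The constants do not depend on the quantum parameter. The assumptions are weaker, and the rate is faster, than in the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Fix $\g\in(-2,0)$ and a quantum parameter $\e>0$. The homogeneous Landau-Fermi-Dirac (LFD) equation for a density $0\le f(t,v)\le\e^{-1}$ on $\R_+\times\R^3$ is
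\begin{equation}\label{LFD}
\partial_tf=\nabla\cdot\int_{\R^3}a(v-v_*)\big(F_*\nabla f-F\,\nabla f_*\big)\dd v_*,\qquad F:=f(1-\e f),\qquad f(0)=\fin .
\end{equation}
A star denotes evaluation at $v_*$, and $a(z)=|z|^{\g}(|z|^2\mathrm{Id}-z\otimes z)$, so that $a(z)e\cdot e=|z|^\g|z\times e|^2$.

The main result of Alonso, Bagland, Desvillettes and Lods \cite[Theorem 1.7]{ABDL} states that, for small $\e$, solutions stay away from the saturation level $\e^{-1}$, relax to equilibrium at an algebraic rate, and have bounded moments. In their proof these three properties depend on one another. The pointwise bound involves moments, the moments are bounded through relaxation, and relaxation requires the pointwise bound. For $\g\le-\frac43$ the loop is closed by a trapping argument.

Here the three properties are proved one after the other, each by one differential inequality.
\begin{itemize}
\item The diffusion is stronger along spheres than in the radial direction. Keeping this gain gives a Nash inequality in which only the energy appears. The $L^2$ norm of the part of $f$ above a rising level then vanishes in finite time, and this bounds $f$.
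\item Once $f$ is bounded, a single time-dependent test function bounds the moment of order $s$ for all times.
\item An orthogonality identity bounds the entropy production from below by a Fisher information relative to \emph{some} Maxwellian. This Maxwellian does not have to be compared with the equilibrium, and the Gaussian logarithmic Sobolev inequality concludes.
\end{itemize}

\subsection{Thermal equilibrium}
As in \cite{ABDL}, the initial datum is nonnegative and satisfies
\begin{equation}\label{hyp}
\|\fin\|_{L^\infty}=:\e_0^{-1}<\infty,\qquad \int_{\R^3}\fin\,(1,v,|v|^2)\dd v=(1,0,3).
\end{equation}
For $\e<\frac{4\pi}{3}5^{3/2}$ there is a unique Fermi-Dirac statistics $\M=M_\e/(1+\e M_\e)$, with $M_\e$ a Maxwellian, having the same mass, momentum and energy \cite[Proposition 3]{Lu}. We set
\[
\Phi(r)=r\log r+\e^{-1}(1-\e r)\log(1-\e r),\qquad \Phi'(r)=\log\frac{r}{1-\e r},\qquad \Phi''(r)=\frac1{r(1-\e r)} .
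\]
For $f$ of unit mass, the Fermi-Dirac entropy is $\mathcal S_\e(f)=-\log\e-\int\Phi(f)$. The relative entropy and the Boltzmann entropy are
\[
\HH(f|\M)=\int\Phi(f)-\int\Phi(\M),\qquad H(f)=\int f\log f .
\]

\subsection{Notations}
Integrals are taken over $\R^3$ with the Lebesgue measure unless otherwise indicated. We write $z=v-v_*$, $\jv=(1+|v|^2)^{1/2}$, $B_R=\{|v|\le R\}$, $\|u\|_{L^p_s}^p=\int|u|^p\jv^s$ and
\[
\mm_s(t)=\int f(t)\jv^s,\qquad \bm E_s(t)=\mm_s(t)+\frac12\int f(t)^2\jv^s .
\]
We fix a smooth $\chi_1:\R^3\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_R(v)=\chi_1(v/R)$. The number $H_0$ is an upper bound for $H(\fin)$. Positive constants $c,C$ depend only on $\g$ and $H_0$, and constants $c_s,C_s$ may also depend on $s$. None of them depends on $\e$ or $t$.

\subsection{Weak solutions}
Let $b(z)=\nabla\cdot a(z)=-2|z|^\g z$ and
\[
\Sig=a*F,\qquad \bb[f]=b*f,\qquad \cc[f]=\nabla\cdot\bb[f]=-2(\g+3)|\cdot|^\g*f .
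\]
Then \eqref{LFD} reads
\begin{equation}\label{div}
\partial_tf=\nabla\cdot\big(\Sig\nabla f-F\,\bb[f]\big).
\end{equation}

\begin{defi}\label{def}
Let $\fin\in L^1_s$, $s>2$, satisfy \eqref{hyp}, and let $0<\e\le\e_0$. By a \emph{weak solution} we mean a distributional solution of \eqref{div}, with $f(0)=\fin$, such that:
\begin{enumerate}
\item[(i)] $0\le f\le\e^{-1}$, mass, momentum and energy are conserved, and $\mathcal S_\e(f(t))$ is nondecreasing;
\item[(ii)] $f\in\mathscr C([0,T];L^2)\cap L^\infty(0,T;L^1_s)$ and $\nabla f\in L^2(0,T;L^2_{2+\g})$ for every $T>0$.
\end{enumerate}
\end{defi}

The theorem of \cite{ABDL} concerns the solutions constructed in \cite[Theorem 1.5]{ABDL}. They belong to this class: property (ii) is recorded at the end of the construction, in \cite[Appendix B]{ABDL}. We use (ii) only to justify computations, and no estimate from \cite{ABDL} is needed.

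\subsection{Main result}

\begin{theo}\label{main}
Let $\g\in(-2,0)$ and $s>2$. Let $\fin\in L^1_s$ satisfy \eqref{hyp} and $H(\fin)\le H_0$. There is $\e_1>0$, depending only on $\g$ and $H_0$, such that for $0<\e\le\e_\star:=\min(\e_0,\e_1)$ every weak solution has the following properties.
\begin{enumerate}
\item \textbf{No saturation.} For all $t>0$,
\begin{equation}\label{Linf}
\|f(t)\|_{L^\infty}\le C\big(1+t^{-3/2}\big),\qquad\text{and}\qquad \kappa_0:=1-\e\sup_{t\ge1}\|f(t)\|_{L^\infty}\ge\tfrac12 .
\end{equation}
\item \textbf{Uniform moments.}
\begin{equation}\label{mom}
\sup_{t\ge0}\mm_s(t)+\sup_{t\ge1}\bm E_s(t)\le C_s\,\mm_s(0).
\end{equation}
\item \textbf{Algebraic relaxation.} For all $t\ge1$,
\begin{equation}\label{rate}
\tfrac12\|f(t)-\M\|_{L^1}^2\le\HH(f(t)|\M)\le C_s\,\mm_s(0)\,(1+t)^{-\frac{s-2}{|\g|}} .
\end{equation}
\end{enumerate}
\end{theo}

This contains \cite[Theorem 1.7]{ABDL}. That theorem assumes $s>14+6|\g|$ and gives the smaller exponent $\frac{s-8-6|\g|}{2|\g|}$ in \eqref{rate}. It bounds $\bm E_s(t)+\|f(t)\|_{L^\infty}$ for $t\ge1$ under the further assumption that $\fin\in L^1_r$ with $r>\max\big(2s+8+2|\g|,\frac{s^2}{s-2|\g|}\big)$.

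\begin{rmq}
Two comments on the constants are in order. First, the threshold $\e_1$ given by the proof is nonincreasing in $H_0$. Since $H(\fin)\le\log(1/\e_0)$, one may choose $\e_\star$ in terms of $\g$ and $\e_0$ only. Second, the statement in \cite{ABDL} does not list $\mm_s(0)$ among the parameters of the constant in the relaxation estimate, although the moment bounds in its proof depend on it. We read that statement with this dependence included. Appendix \ref{app:const} shows that it cannot be removed.
\end{rmq}

Several ideas in the proof come from earlier work. For the classical Landau equation, Silvestre \cite{Sil} proved a pointwise bound depending only on mass, energy and entropy. He used the anisotropy of the diffusion matrix together with methods for equations in nondivergence form. The ellipticity estimate \eqref{ell} is the Fermi-Dirac version of those in \cite{DV1,Sil}. Our proof of \eqref{Linf} combines Nash's inequality \cite{Nash} with De Giorgi's truncations, which are also the tool in \cite{ABDL,ABL2} and, for the fermionic Fokker-Planck equation, in \cite{AL}. Differential inequalities have been used before in place of De Giorgi's iteration, see \cite{Tilli}, and so have time-dependent levels, see for instance \cite{CN}. The test function of Section \ref{sec:mom} is in the spirit of the time-dependent Lyapunov functions of subgeometric ergodic theory \cite{DFG}.

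Lower bounds for the entropy production in terms of a Fisher information go back to Desvillettes and Villani \cite{DV2}. They were extended to the LFD equation in \cite{ABDLe}, and Desvillettes \cite{Des} gave a simplified proof for $\g\in[0,1]$ and small entropy production. We start from the same cross product as these works, but we use the orthogonal decomposition of Hoeffding \cite{Hoe} instead of solving for the gradient. The comparison between the quantum and classical relative entropies in Lemma \ref{lem:comp} is due to Borsoni \cite{Bor}. Trading a degenerate weight for a moment is the usual strategy for soft potentials \cite{TV,CDH}. All these steps are proved below. The only inequalities we quote are the Sobolev embedding and the classical inequalities of Gross and of Csisz\'ar, Kullback and Pinsker.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the bounds on the coefficients. The three parts of Theorem \ref{main} are proved in Sections \ref{sec:Linf}, \ref{sec:mom} and \ref{sec:long}. Appendix \ref{app:H} checks the usual entropy identity for weak solutions. Appendix \ref{app:const}, on the constant in \eqref{rate}, is not part of the proof.

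\section{Preliminary results}\label{sec:pre}

From now on $f$ is a weak solution.

\subsection{Upper bounds and two identities}
Set $J=|\cdot|^{2+\g}*f$. Then
\begin{equation}\label{up}
\begin{gathered}
|\Sig|\le J\le4\jv^{2+\g},\qquad 0\le-\cc[f]\le C\|f\|_{L^\infty}^{|\g|/3},\\
|\bb[f]|+|\bb[F]|\le C\|f\|_{L^\infty}^{|\g|/6}\jv^{1+\g/2}.
\end{gathered}
\end{equation}
The first bound follows from $|z|\le\jv\langle v_*\rangle$, and the second from splitting the convolution at $|z|=\|f\|_{L^\infty}^{-1/3}$. The third follows from the first two by the Cauchy-Schwarz inequality.

We test the equation in two ways. First, let $\phi(t,v)$ be smooth, with $|\phi|+|\partial_t\phi|+\jv|\nabla\phi|+\jv^2|D^2\phi|$ bounded by a multiple of $\jv^s$. Testing \eqref{div} with $\chi_R\phi$ and letting $R\to\infty$ by dominated convergence gives
\begin{equation}\label{dual}
\ddt\int f\phi=\int f\,(\partial_t\phi+\LL\phi),\qquad \LL\phi:=\Sig:D^2\phi+\big(\bb[F]+(1-\e f)\bb[f]\big)\cdot\nabla\phi .
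\end{equation}

Second, let $V=\{u:\ u,\nabla u\in L^2_{2+\g}\}$. By \eqref{up} and Definition \ref{def}, $f\in L^2(0,T;V)$ and $\partial_tf\in L^2(0,T;V')$. The standard chain rule, obtained by mollifying in time, therefore applies. Let $\beta(t,r)$ be $\mathscr C^1$, with $\beta'=\partial_r\beta$ Lipschitz and piecewise $\mathscr C^1$ in $r$. Assume that $\beta(t,0)=\beta'(t,0)=0$ and that $\partial_t\beta/r$ is bounded. Then
\begin{equation}\label{chain}
\ddt\int\beta(t,f)+\int\beta''(t,f)\,\Sig\nabla f\cdot\nabla f=\int\partial_t\beta(t,f)-\int\cc[f]\,\Theta,
\end{equation}
where $\Theta=\int_0^fr(1-\e r)\beta''(t,r)\dd r$. The last term is $\int\bb[f]\cdot\nabla\Theta$ integrated by parts. All the quantities differentiated in \eqref{dual} and \eqref{chain} are absolutely continuous in time.

\subsection{Non-degeneracy}

\begin{lem}\label{lem:nondeg}
There is $A>1$, depending only on $H_0$, such that if $\e\le\frac1{2A}$ then, for all $t\ge0$ and $v,e\in\R^3$,
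\begin{gather}
\int_{B_4}F_*\,|(v-v_*)\times e|^2\dd v_*\ge c\big(|e|^2+|v\times e|^2\big),\label{nondeg}\\
\Sig(v)e\cdot e\ge c\jv^\g\big(|e|^2+|v\times e|^2\big),\qquad J(v)\ge c\jv^{2+\g}.\label{ell}
\end{gather}
\end{lem}

\begin{proof}
Since $r\log r-r\le\Phi(r)\le r\log r$, the monotonicity of $\mathcal S_\e$ gives $H(f(t))\le H_0+1$. By H\"older's inequality,
\begin{equation}\label{34}
\int f^{3/4}\le\Big(\int f\jv^2\Big)^{3/4}\Big(\int\jv^{-6}\Big)^{1/4},
\end{equation}
and $f(\log f)_-\le4f^{3/4}$. Hence $\int f(\log f)_+$ is bounded in terms of $H_0$, and we can choose $A$ such that $\int_{\{f>A\}}f\le\frac14$. Also $\int_{|v|>4}f\le\frac3{16}$.

Let $p(v)=p_0+p_1\cdot v$ with $p_0^2+|p_1|^2=1$, and let $\delta\le\frac12$. The set $B_4\cap\{|p|\le\delta\}$ is empty unless $|p_1|\ge\frac1{10}$, so its measure is at most $320\pi\delta$. Choose $\delta$ so that $320\pi\delta A=\frac14$. The set $B_4\cap\{f\le A\}\cap\{|p|>\delta\}$ then carries mass at least $\frac14$, and $F\ge f/2$ on it. Thus $\int_{B_4}Fp^2\ge\delta^2/8$. Applying this, by homogeneity, to the three components of the affine map $v_*\mapsto(v-v_*)\times e$ gives \eqref{nondeg}.

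The first bound in \eqref{ell} follows because $|z|\le5\jv$ for $v_*\in B_4$. The second follows from the first because $2J\ge\operatorname{Tr}\Sig$.
\end{proof}

We assume $\e\le\frac1{2A}$ in the rest of the paper.

\section{Pointwise bounds}\label{sec:Linf}

Since $\g>-2$, estimate \eqref{ell} gives $\int\Sig\nabla u\cdot\nabla u\ge c\big(\NN(u)-\|u\|_{L^2}^2\big)$, where
\[
\NN(u):=\int\jv^{-2}\big(u^2+|\nabla u|^2+|v\times\nabla u|^2\big).
\]
For large $|v|$ this is the squared $H^1$ norm on the cylinder $\R_+\times\mathbb S^2$, which leads to the following Nash inequality.

\begin{lem}\label{lem:nash}
For every nonnegative $u\in H^1_{\mathrm{loc}}(\R^3)$,
\[
\Big(\int u^2\Big)^{5/3}\le C\,\NN(u)\,\|u\|_{L^1}\,\|u\|_{L^1_2}^{1/3}.
\]
\end{lem}

\begin{proof}
Write $v=r\sigma$ with $\sigma\in\mathbb S^2$. For $r\ge1$, the measure $\jv^{-2}\mathrm dv$ is comparable to $\mathrm dr\,\mathrm d\sigma$, while $|\nabla u|\ge|\partial_ru|$ and $|v\times\nabla u|=|\nabla_\sigma u|$. Apply the embedding $H^1\subset L^6$ on $B_1$ and on each of the isometric cylinders $[n,n+1]\times\mathbb S^2$, $n\ge1$. Summing, we get $\int u^6\jv^{-2}\le C\NN(u)^3$. The conclusion follows from H\"older's inequality in the form
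\[
\int u^2\le\Big(\int u^6\jv^{-2}\Big)^{1/5}\Big(\int u\Big)^{3/5}\Big(\int u\jv^2\Big)^{1/5}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:half}
There are $K_0\ge1$ and $\tau_0>0$, depending only on $\g$ and $H_0$, with the following property. If $K\ge K_0$ and $f(t)\le K$ for all $t\ge t_0$, then $f(t)\le K/2$ for all $t\ge t_0+\tau_0K^{-2/3}$.
\end{prop}

\begin{proof}
Let $K\ge1$ and $\tau>0$. For $t\in[t_0,t_0+\tau]$ set
\[
\ell(t)=\frac{K(t-t_0)}{2\tau},\qquad u=(f-\ell(t))_+,\qquad y(t)=\int u^2 .
\]
We apply \eqref{chain} with $\beta=\frac12(r-\ell(t))_+^2$, for which $0\le\Theta\le Ku$. Using \eqref{up}, \eqref{ell} and $y\le K\|u\|_{L^1}$, we find
\[
\tfrac12y'+\frac K{2\tau}\|u\|_{L^1}+c\,\NN(u)\le C_1K^{1+|\g|/3}\|u\|_{L^1},
\]
with $C_1=C_1(\g,H_0)$. Suppose that
\begin{equation}\label{tau}
4C_1\tau K^{|\g|/3}\le1 .
\end{equation}
The right-hand side is then absorbed by half of the second term. Since $\|u\|_{L^1_2}\le4$, Lemma \ref{lem:nash} yields, for some $c_1=c_1(\g,H_0)>0$,
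\[
y'\le-\frac K{2\tau}\|u\|_{L^1}-2c\,\NN(u)\le-2\Big(\frac{cK}\tau\,\|u\|_{L^1}\,\NN(u)\Big)^{1/2}\le-6c_1\Big(\frac K\tau\Big)^{1/2}y^{5/6}.
\]
As $y(t_0)=\int f(t_0)^2\le K$, we obtain
\[
y(t_0+\tau)^{1/6}\le\big(K^{1/6}-c_1(K\tau)^{1/2}\big)_+ .
\]
This vanishes for $\tau=\tau_0K^{-2/3}$ with $\tau_0=c_1^{-2}$. Because $|\g|<2$, this choice satisfies \eqref{tau} as soon as $K\ge K_0(\g,H_0)$. Thus $f(t_0+\tau)\le K/2$, and $t_0$ can be replaced by any later time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $K\ge K_0$, and choose $n$ with $2^nK\ge\e^{-1}$, so that $f\le2^nK$ at all times. Halving this bound $n$ times takes a time at most
\[
\tau_0\sum_{j\ge1}(2^jK)^{-2/3}\le2\tau_0K^{-2/3},
\]
which does not depend on $n$. Therefore $\|f(t)\|_{L^\infty}\le\max\big(K_0,(2\tau_0/t)^{3/2}\big)$. Both parts of \eqref{Linf} follow if we take
\[
\e_1^{-1}=2\max\big(A,\,K_0,\,(2\tau_0)^{3/2}\big).\qedhere
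\]
\end{proof}

From now on $\e\le\e_\star$. In particular, $f\le C$ and $f/2\le F\le f$ for $t\ge1$.

\section{Moments estimates}\label{sec:mom}

In this section $x=\jv^2$.

\begin{lem}\label{lem:drift}
One has $\Sig v\cdot v\le3x$. Moreover, for some $\delta=\delta(\g,H_0)>0$,
\[
\LL x\le Ct^{-3/4}x\quad\text{if } 0<t\le1,\qquad\qquad \LL x\le C-3\delta\,x^{1+\g/2}\quad\text{if } t\ge1 .
\]
\end{lem}

\begin{proof}
We have $|z\times v|=|v\times v_*|=|z\times v_*|$. Distinguishing $|z|\ge1$ from $|z|\le1$ gives $|z|^\g|z\times v|^2\le x|v_*|^2$, and the first claim follows.

Next, $\operatorname{Tr}a(z)=2|z|^{2+\g}$ and $z\cdot v=|z|^2+z\cdot v_*$, so that
\[
\LL x=-4(1-\e f)J-4\int\big(F_*+(1-\e f)f_*\big)|z|^\g\,z\cdot v_*\dd v_* .
\]
By the Cauchy-Schwarz inequality, the last integral is at most $2\sqrt3\,\big(\int f_*|z|^{2+2\g}\dd v_*\big)^{1/2}$ in absolute value. Since $|z|^{2+2\g}\le|z|^{2+\g}+|z|^{-2}\mathbf 1_{|z|\le1}$, we get
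\[
\LL x\le-4(1-\e f)J+C\big(J+\|f\|_{L^\infty}\big)^{1/2}.
\]
For $t\le1$ we drop the first term and use \eqref{up} and \eqref{Linf}. For $t\ge1$ the right-hand side is at most $C-J$ by \eqref{Linf}, and we use \eqref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
For $\theta\ge0$ consider the weight
\[
W(x)=\frac{x^{s/2}}{(1+\theta x^{\g/2})^2},\qquad\text{for which}\qquad \frac{xW'}{W}=\frac s2+|\g|\,\frac{\theta x^{\g/2}}{1+\theta x^{\g/2}} .
\]
The last expression is nonincreasing in $x$ and lies in $[1,\frac s2+2]$. Hence $W\le xW'\le C_sW$ and $xW''\le C_sW'$, uniformly in $\theta$. By Lemma \ref{lem:drift},
\begin{equation}\label{LW}
\LL W=W'\LL x+4W''\,\Sig v\cdot v\le W'\,(\LL x+C_s).
\end{equation}

On $(0,1]$ we take $\theta=0$. Then \eqref{dual} and \eqref{LW} give $\mm_s'\le C_st^{-3/4}\mm_s$, so that $\mm_s(t)\le C_s\mm_s(0)$ for $t\le1$.

On $[1,T]$ we take $\theta=\delta(T-t)$. Then $\partial_tW\le2\delta x^{\g/2}W\le2\delta x^{1+\g/2}W'$, and therefore
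\[
\partial_tW+\LL W\le W'\big(C_s-\delta x^{1+\g/2}\big)\le\frac{C_s}{(1+T-t)^2}.
\]
For the last inequality, note that the bracket is negative unless $x$ lies in a bounded interval independent of $T$, and that $W'\le C_s(1+\theta)^{-2}$ on this interval. Now $W\le\jv^s$, with equality at $t=T$. Integrating \eqref{dual} over $[1,T]$ gives
\[
\mm_s(T)\le\mm_s(1)+C_s .
\]
Since $\mm_s(0)\ge1$ and $\bm E_s\le(1+\|f\|_{L^\infty})\mm_s$, this proves \eqref{mom}.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

Throughout this section $t\ge1$. We set
\[
g=\frac f{1-\e f},\qquad \xi=\frac{\nabla f}{F},
\]
with $\xi=0$ where $f=0$. Thus $F\xi=\nabla f$, $\nabla g=g\xi$ and $F\le g\le 2f\le4F$. The entropy identity reads
\begin{equation}\label{Hthm}
\ddt\HH(f|\M)=-\DD(f),\qquad \DD(f):=\frac12\iint FF_*\,|z|^\g\,|z\times(\xi-\xi_*)|^2\dd v\dd v_* .
\end{equation}
It is verified for weak solutions in Appendix \ref{app:H}, where we also see that $F|\xi|^2$ is locally integrable in $v$ for almost every $t$. We work at such a time in the next subsection.

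\subsection{Entropy and entropy production}
We write $\psi(p|q)=p\log(p/q)-p+q\ge0$.

\begin{lem}\label{lem:comp}
For every Maxwellian $G$, whatever its mass, mean and temperature,
\[
\tfrac12\|f-\M\|_{L^1}^2\le\HH(f|\M)\le\int\psi(g|G).
\]
\end{lem}

\begin{proof}
Let $\Psi(p|q)=\Phi(p)-\Phi(q)-\Phi'(q)(p-q)\ge0$ and $N=G/(1+\e G)$. The function $\Phi'(N)=\log G$ is a linear combination of $1$, $v$ and $|v|^2$, so it has the same integral against $f$ and $\M$. Hence
\[
\HH(f|\M)=\int\Psi(f|N)-\int\Psi(\M|N)\le\int\Psi(f|N).
\]
The substitution $p=r/(1+\e r)$ gives
\[
\Psi(f|N)=\int_N^f\big(\Phi'(p)-\Phi'(N)\big)\dd p=\int_G^g\frac{\log(r/G)}{(1+\e r)^2}\dd r\le\int_G^g\log\frac rG\dd r=\psi(g|G),
\]
which proves the upper bound. For $N=\M$ we get $\HH(f|\M)=\int\Psi(f|\M)$. This is at least $\int\psi(f|\M)$, because $\Phi''(r)\ge1/r$. The lower bound is then the Csisz\'ar-Kullback-Pinsker inequality $\int\psi(p|q)\ge\frac12\|p-q\|_{L^1}^2$ for probability densities.
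\end{proof}

\begin{lem}\label{lem:fisher}
There is $R_0=R_0(\g,H_0)$ such that, for every $R\ge R_0$, one can find $\lambda\in[c,C]$ and $|v_0|\le C$ with
\[
\int\chi_R^2\,F\,|\xi+\lambda(v-v_0)|^2\le CR^{|\g|}\,\DD(f).
\]
\end{lem}

\begin{proof}
Let $R\ge4$ and $\mathrm d\mu=\chi_R^2F\dd v$. Let $\bar v$ be the barycentre of $\mu$, and put $w=v-\bar v$. By \eqref{nondeg},
\begin{equation}\label{mu}
\int|w\times e|^2\dd\mu\ge c|e|^2\qquad\text{for all } e\in\R^3 .
\end{equation}
In particular $c\le\int|w|^2\dd\mu\le3$. Estimate \eqref{nondeg} at $v=0$ also gives $\mu(\R^3)\ge c$, whence $|\bar v|\le C$. Choose $\lambda\in\R$ and $k\in\R^3$ so that $\eta=\xi+\lambda w-k$ satisfies
\begin{equation}\label{orth}
\int\eta\dd\mu=0,\qquad\int\eta\cdot w\dd\mu=0 .
\end{equation}
Since $\xi\dd\mu=\chi_R^2\nabla f\dd v$, an integration by parts shows that these conditions mean
\[
k\,\mu(\R^3)=-\int f\,\nabla\chi_R^2,\qquad \lambda\int|w|^2\dd\mu=\int f\big(3\chi_R^2+w\cdot\nabla\chi_R^2\big).
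\]
The last integral differs from $3$ by at most $C\int_{|v|\ge R}f\le CR^{-2}$. So for $R\ge R_0$ we have $c\le\lambda\le C$ and $\eta=\xi+\lambda(v-v_0)$, where $v_0=\bar v+k/\lambda$ is bounded.

Now write
\[
z\times(\xi-\xi_*)=(w-w_*)\times(\eta-\eta_*)=(w\times\eta+w_*\times\eta_*)-Y,\qquad Y:=w\times\eta_*+w_*\times\eta .
\]
The function $Y$ has zero $\mu$-integral in each variable separately. It is therefore orthogonal to $w\times\eta+w_*\times\eta_*$ in $L^2(\mu\otimes\mu)$. Moreover $(w\times\eta_*)\cdot(w_*\times\eta)=(w\cdot w_*)(\eta\cdot\eta_*)-(w\cdot\eta)(w_*\cdot\eta_*)$, so that \eqref{orth} gives
\[
\iint(w\times\eta_*)\cdot(w_*\times\eta)\dd\mu\dd\mu_*=\sum_{i,j}\Big(\int w_i\eta_j\dd\mu\Big)^2\ge0 .
\]
Together with \eqref{mu}, these two facts yield
\[
\iint|z\times(\xi-\xi_*)|^2\dd\mu\dd\mu_*\ge\iint|Y|^2\dd\mu\dd\mu_*\ge2\iint|w_*\times\eta|^2\dd\mu\dd\mu_*\ge c\int|\eta|^2\dd\mu .
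\]
The left-hand side is at most $2(4R)^{|\g|}\DD(f)$, because $|z|\le4R$ on the support of $\mu\otimes\mu$.
\end{proof}

We recall the logarithmic Sobolev inequality of Gross \cite{Gross}. If $G$ is a positive multiple of $e^{-\lambda|v-v_0|^2/2}$ and $h\in H^1(\R^3)$ is compactly supported with $\int h^2G=\int G$, then
\begin{equation}\label{lsi}
\int h^2\log(h^2)\,G\le\frac2\lambda\int|\nabla h|^2G .
\end{equation}

\begin{prop}\label{prop:EEP}
One has $\HH(f|\M)\le C$ and, for every $R>0$,
\begin{equation}\label{EEP}
\HH(f|\M)\le C_s\big(R^{|\g|}\DD(f)+R^{2-s}\,\mm_s\big).
\end{equation}
\end{prop}

\begin{proof}
Let $R\ge R_0$, and take $\lambda,v_0$ from Lemma \ref{lem:fisher}. Let $G$ be the multiple of $e^{-\lambda|v-v_0|^2/2}$ whose mass is $\int\chi_R^2g\in[c,2]$. Then $|\log G|\le C\jv^2$ and $G\le Ce^{-c|v|^2}$. Since $g\le C$ and $g\le2f$, it follows that
\begin{equation}\label{tail}
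\psi(g|G)\le C\jv^2f+Ce^{-c|v|^2}.
\end{equation}
By Lemma \ref{lem:comp}, this already gives $\HH(f|\M)\le C$. As $\mm_s\ge1$, it also gives \eqref{EEP} for radii smaller than $R_0$.

For $R\ge R_0$ we apply \eqref{lsi} to $h=\chi_R\sqrt{g/G}$. This function is in $H^1$, with
\[
\sqrt G\,\nabla h=\sqrt g\,\Big(\nabla\chi_R+\tfrac12\chi_R\big(\xi+\lambda(v-v_0)\big)\Big).
\]
Using $\psi\ge0$, $g\le4F$ and Lemma \ref{lem:fisher}, we obtain
\[
\int_{B_R}\psi(g|G)\le\int\psi(\chi_R^2g|G)=\int h^2\log(h^2)\,G\le C\int_{|v|>R}f+CR^{|\g|}\DD(f).
\]
By \eqref{tail}, both $\int_{|v|>R}\psi(g|G)$ and $\int_{|v|>R}f$ are at most $C_sR^{2-s}\mm_s$. Lemma \ref{lem:comp} now gives \eqref{EEP}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (3)}
Set $\nu=\frac{s-2}{|\g|}$ and $y(t)=\HH(f(t)|\M)/\mm_s(0)$. By \eqref{mom}, \eqref{Hthm} and \eqref{EEP}, for almost every $t\ge1$ and every $R>0$,
\[
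y\le C_s\big(-R^{|\g|}y'+R^{2-s}\big).
\]
As long as $y>0$, we choose $R$ so that $C_sR^{2-s}=y/2$, and find $y'\le-c_s\,y^{1+1/\nu}$. Since $y$ is nonincreasing and $y(1)\le C$, integration gives $y(t)\le C_s(1+t)^{-\nu}$. This is the second inequality in \eqref{rate}. The first one is contained in Lemma \ref{lem:comp}. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{The entropy identity}\label{app:H}

We prove \eqref{Hthm} for $t\ge1$, where $\e f\le\frac12$. For $0<\delta<\frac12$, apply \eqref{chain} to
\[
\beta_\delta(r)=\Phi(r)-\Phi(r_\delta)-\Phi'(\delta)(r-r_\delta),\qquad r_\delta=\min(r,\delta).
\]
Here $\beta_\delta''=\Phi''\mathbf 1_{r>\delta}$ is bounded on the range of $f$, and $\Theta=(f-\delta)_+$. Thus
\[
\ddt\int\beta_\delta(f)+\int_{\{f>\delta\}}F\,\Sig\xi\cdot\xi=-\int\cc[f]\,(f-\delta)_+ .
\]
Since $f$ has unit mass,
\[
\int\beta_\delta(f)+\Phi'(\delta)-\int\Phi(f)=\int\big(\Phi'(\delta)f_\delta-\Phi(f_\delta)\big).
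\]
The last integrand is bounded by $Cf_\delta^{3/4}$, so its integral tends to $0$ with $\delta$, by \eqref{34} and dominated convergence. Integrate in time and let $\delta\to0$, using monotone convergence and the boundedness of $\cc[f]$. We find that $I:=\int F\,\Sig\xi\cdot\xi$ is locally integrable in time and that
\[
\ddt\int\Phi(f)=-I-\int\cc[f]\,f .
\]

At a time when $I<\infty$, the function $F|\xi|^2$ is locally integrable by \eqref{ell}. Expanding the square in $\DD$ gives
\[
\DD(f)=I-\iint a(z)\nabla f\cdot\nabla f_*\dd v\dd v_* ,
\]
and the double integral converges absolutely by the Cauchy-Schwarz inequality. Insert $\chi_R(v)\chi_R(v_*)$ in it, and integrate by parts once in each variable. The terms in which a derivative falls on a cut-off are bounded by $CR^{-1}\iint ff_*(|a(z)|+|b(z)|)$, which tends to $0$. The remaining term tends to $-\int\cc[f]f$. Hence $\DD(f)=I+\int\cc[f]f$, which proves \eqref{Hthm}.

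\section{About the dependence on the initial moment}\label{app:const}

We show that no rate of relaxation holds uniformly over data satisfying \eqref{hyp} with bounded entropy. Take $H_0=0$ and $\e\le\e_1$. Theorem \ref{main} with $s=4$, applied to the standard Maxwellian as initial datum, and Fatou's lemma give $\int\M|v|^4\le C$. So there is $r$, independent of $\e$, such that $\int_{B_r}\M|v|^2\ge\frac{11}4$.

For large $R\ge r$, choose a smooth compactly supported $\fin\le1$ satisfying \eqref{hyp} and $\int_{|v|\ge2R}\fin|v|^2\ge1$. Let $\phi=(1-\chi_R)|v|^2$. By \eqref{up} and \eqref{Linf},
\[
|\LL\phi|\le C(1+t^{-1/2})R^{-|\g|/2}\jv^2 .
\]
By \eqref{dual}, $\int f(t)\phi\ge\frac12$ for $t\le cR^{|\g|/2}$. At these times $\int_{B_r}f(t)|v|^2\le\frac52$, and therefore $\|f(t)-\M\|_{L^1}\ge\frac1{4r^2}$. Since $R$ is arbitrarily large, the constant in \eqref{rate} cannot be bounded in terms of $\g$, $s$ and $H_0$ alone, for this or any other positive exponent.

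\begin{thebibliography}{99}

\bibitem{ABDLe}
\textsc{R. Alonso, V. Bagland, L. Desvillettes \& B. Lods}, About the use of entropy production for the Landau-Fermi-Dirac equation, \textit{J. Stat. Phys.} \textbf{183} (2021), article 10.

\bibitem{ABDL}
\textsc{R. Alonso, V. Bagland, L. Desvillettes \& B. Lods}, About the Landau-Fermi-Dirac equation with moderately soft potentials, \textit{Arch. Ration. Mech. Anal.} \textbf{244} (2022), 779--875. Statements are numbered as in arXiv:2104.09170.

\bibitem{ABL2}
\textsc{R. Alonso, V. Bagland \& B. Lods}, The Landau equation with moderate soft potentials: an approach using $\varepsilon$-Poincar\'e inequality and Lorentz spaces, arXiv:2308.04384.

\bibitem{AL}
\textsc{R. Alonso \& B. Lods}, An entropy-level method for quantitative time-asymptotic in the Fokker-Planck model for fermions -- appearance of non saturation, arXiv:2609.33396.

\bibitem{Bor}
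\textsc{T. Borsoni}, Extending Cercignani's conjecture results from Boltzmann to Boltzmann-Fermi-Dirac equation, \textit{J. Stat. Phys.} \textbf{191} (2024); arXiv:2304.11956.

\bibitem{CDH}
\textsc{K. Carrapatoso, L. Desvillettes \& L. He}, Estimates for the large time behavior of the Landau equation in the Coulomb case, \textit{Arch. Ration. Mech. Anal.} \textbf{224} (2017), 381--420.

\bibitem{CN}
\textsc{S. Ciani \& K. Nakamura}, Nonlocal parabolic De Giorgi classes, arXiv:2508.16247.

\bibitem{Des}
\textsc{L. Desvillettes}, Some remarks about the link between the Fisher information and Landau or Landau-Fermi-Dirac entropy dissipation, arXiv:2401.02877.

\bibitem{DV1}
\textsc{L. Desvillettes \& C. Villani}, On the spatially homogeneous Landau equation for hard potentials. Part I, \textit{Comm. Partial Differential Equations} \textbf{25} (2000), 179--259.

\bibitem{DV2}
\textsc{L. Desvillettes \& C. Villani}, On the spatially homogeneous Landau equation for hard potentials. Part II, \textit{Comm. Partial Differential Equations} \textbf{25} (2000), 261--298.

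\bibitem{DFG}
\textsc{R. Douc, G. Fort \& A. Guillin}, Subgeometric rates of convergence of $f$-ergodic strong Markov processes, \textit{Stochastic Process. Appl.} \textbf{119} (2009), 897--923.

\bibitem{Gross}
\textsc{L. Gross}, Logarithmic Sobolev inequalities, \textit{Amer. J. Math.} \textbf{97} (1975), 1061--1083.

\bibitem{Hoe}
\textsc{W. Hoeffding}, A class of statistics with asymptotically normal distribution, \textit{Ann. Math. Statist.} \textbf{19} (1948), 293--325.

\bibitem{Lu}
\textsc{X. Lu}, On spatially homogeneous solutions of a modified Boltzmann equation for Fermi-Dirac particles, \textit{J. Stat. Phys.} \textbf{105} (2001), 353--388.

\bibitem{Nash}
\textsc{J. Nash}, Continuity of solutions of parabolic and elliptic equations, \textit{Amer. J. Math.} \textbf{80} (1958), 931--954.

\bibitem{Sil}
\textsc{L. Silvestre}, Upper bounds for parabolic equations and the Landau equation, \textit{J. Differential Equations} \textbf{262} (2017), 3034--3055.

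\bibitem{Tilli}
\textsc{P. Tilli}, Remarks on the H\"older continuity of solutions to elliptic equations in divergence form, \textit{Calc. Var. Partial Differential Equations} \textbf{25} (2006), 395--401.

\bibitem{TV}
\textsc{G. Toscani \& C. Villani}, On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds, \textit{J. Stat. Phys.} \textbf{98} (2000), 1279--1309.

\end{thebibliography}
\end{document}
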